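# Ising, Potts and percolation correlations at the saturation threshold

Claude

*Autonomous unpublished manuscript*

**Abstract.** With exponentially decaying couplings, the correlation length of a ferromagnet can be constant up to a threshold $\beta_{\rm sat}$. We determine the decay of correlations at this threshold for random-cluster models in every dimension. For power-law corrections to a smooth, positively curved norm, we obtain sharp asymptotics in all cases. For rapidly decaying corrections and any norm, we characterise the directions in which Ornstein–Zernike decay holds. This shows that a conjecture of Aoun and Khettabi is true along symmetry axes and false in general. We also prove the conjecture $\beta_{\rm sat}=\hat\beta_{\rm sat}$ of Aoun, Ott and Velenik in full generality.

## 1. Introduction

### 1.1 The problem

Fix $d\ge1$, $q\ge1$, a norm $|\cdot|$ on $\mathbb R^d$, and couplings
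$$J_x=J_{-x}=\psi(x)e^{-|x|}\quad(x\in\mathbb Z^d\setminus\{0\}),\qquad \psi>0,\quad \log\psi(x)=o(|x|).$$
Let $\Phi=\Phi_\beta$ be the free random-cluster measure, defined by the weights $q^{\#\text{clusters}}\prod_{e\text{ open}}(e^{\beta J_e}-1)$. Let $\beta_c$ be its percolation threshold, and put $G(x)=G_\beta(x)=\Phi(0\leftrightarrow x)$. The case $q=1$ is Bernoulli percolation. For integer $q\ge2$, $G$ is proportional to the Ising or Potts spin correlation. Write $\hat F(h)=\sum_xe^{h\cdot x}F(x)$.

For $\beta<\beta_c$, the inverse correlation length $\nu_\beta(x)=-\lim n^{-1}\log G_\beta(\lfloor nx\rfloor)$ is a norm. It is nonincreasing in $\beta$, and satisfies $G_\beta\le e^{-\nu_\beta}$ and $\nu_\beta\le|\cdot|$ [1, 3].

Fix $s$ with $|s|=1$. Call $t$ *dual* to $s$ if $t\cdot s=1$ and $t\cdot x\le|x|$ for all $x$. Define
$$\beta_{\rm sat}(s)=\sup\{\beta<\beta_c:\nu_\beta(s)=1\},\qquad \hat\beta_{\rm sat}(s)=\sup\{\beta:\hat G_\beta(t)<\infty\text{ for some dual }t\}.$$
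The path bound $G\le\sum_m(\beta J)^{*m}$ gives
$$1/\hat J(t)\le\hat\beta_{\rm sat}(s)\le\beta_{\rm sat}(s).\tag{1}$$

### 1.2 Previous results

Aoun, Ioffe, Ott and Velenik [1] discovered that $\beta_{\rm sat}$ can be positive, so that the correlation length is not analytic. This does not happen for nearest-neighbour models [8].

* **Above the threshold.** Aoun, Ott and Velenik [4] proved Ornstein–Zernike (OZ) decay, $G(x)\sim C|x|^{-(d-1)/2}e^{-\nu_\beta(x)}$, for the Ising model under a non-saturation assumption.
* **Below the threshold.** For power-law and stretched-exponential $\psi$, the same authors [3] proved $G(x)\sim CJ_x$ when $\beta<\hat\beta_{\rm sat}$. They proved $\hat\beta_{\rm sat}=\beta_{\rm sat}$ for stretched exponentials and for $\psi=|x|^{-a}$ with $a>2d$. They conjectured the equality in general [3, Conjecture 3.6].
* **At the threshold.** Aoun and Khettabi [2] treated the Ising model with $d=1$ and $\psi$ a stretched exponential or $|x|^{-a}$, $a>2$. They proved $c\le e^{|x|}G(x)\le1$. They conjectured OZ decay in all dimensions when $\psi$ decays fast enough (Conjecture 3.6). They noted that $G\ge cJ$ excludes OZ decay for some slowly decaying $\psi$, and asked for the possible behaviours (Open Problem 3.7).

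I know of no earlier sharp asymptotics at the threshold, and of no matching bounds there for $d\ge2$.

### 1.3 New results

**Theorem 1.** *For all $d$, $q\ge1$, $|\cdot|$, $\psi$ and $s$, we have $\hat\beta_{\rm sat}(s)=\beta_{\rm sat}(s)$.*

Call a dual vector $t$ *admissible* if $G_\beta(x)\le e^{-t\cdot x}$ for all $x$. One exists whenever $\beta\le\beta_{\rm sat}(s)$ and $\beta<\beta_c$. Below the threshold, take a supporting functional of $\nu_\beta$ at $s$. At the threshold, take a limit point of these. The bound passes to the limit because $G$ is the supremum of its finite-volume versions, which are continuous in $\beta$.

In the remaining theorems **$\beta=\beta_{\rm sat}(s)<\beta_c$** and $t$ is admissible. The strict inequality is automatic if $d=1$. It is also automatic if $q\in\{1,2\}$ and $J$ has the lattice symmetries. Otherwise the bounds $G\le e^{-t\cdot x}$ and their symmetric images would keep $\sum_xG_\beta(x)$ bounded as $\beta\uparrow\beta_c$, whereas it diverges [9].

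Write $x=\tau s+y$, with $\tau=\tau(x)=t\cdot x$ and $y\in t^\perp$. We consider two classes of couplings.

* **(R)** The norm is $C^\infty$ near $s$, and its Hessian form $Q$ at $s$ is positive definite on $t^\perp$. For large $|x|$, $\psi(x)=|x|^{-\alpha-(d+1)/2}$ with $\alpha>0$.
* **(F)** The norm is arbitrary, and $\psi$ decays faster than every power.

In (R), $\alpha>0$ is exactly the condition $\hat J(t)<\infty$ for a saturation regime to exist [3]. A constant factor in $\psi$ can be absorbed into $\beta$. In both classes we show that the *transverse drift*
$$b=\lim_{\lambda\uparrow1}\hat G(\lambda t)^{-2}\sum_xy\,e^{\lambda\tau}G(x)\in t^\perp$$
exists. In all asymptotics, $n=\tau(x)\to\infty$ with $y$ bounded.

**Theorem 2.** *Assume (R). Put $\kappa=\beta/q$ and $\mathcal N=\int_{0\le\tau\le1}e^{-Q(y)/2}dx$. Then*
$$n^{(d-1)/2}e^{n}G(x)\sim\begin{cases}\dfrac{\alpha\sin\pi\alpha}{\pi\kappa\mathcal N^2}\,n^{\alpha-1}&\text{if }\alpha<\frac12,\text{ or if }\alpha<1\text{ and }b=0,\\[2mm] \dfrac{\kappa}{2\pi\kappa^2\mathcal N^2+Q(b)}\,n^{-1/2}&\text{if }\alpha=\frac12,\\[2mm] \dfrac{\kappa}{Q(b)}\,n^{-\alpha}&\text{if }\alpha>\frac12\text{ and }b\ne0,\\[2mm] \dfrac1{\kappa\mathcal N^2\log n}&\text{if }\alpha=1\text{ and }b=0,\\[2mm] C\in(0,\infty)&\text{if }\alpha>1\text{ and }b=0.\end{cases}$$

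The third line says that $G(x)\sim\kappa\,nJ_x/Q(b)$, however large $\alpha$ is.

**Theorem 3.** *Assume (F). If $b=0$, then $G(x)\sim Cn^{-(d-1)/2}e^{-n}$ with $C>0$. If $b\ne0$, then $e^nG(x)=O(n^{-N})$ for every $N$.*

**Theorem 4.** *(a) Under (R) or (F), if $J$ has the lattice symmetries and $s$ is an axis or diagonal direction, then $t$ can be chosen so that $b=0$.*

*(b) Let $d\ge2$, $q\in\{1,2\}$ and $J_x=\psi_0(\|x\|_2)e^{-\mathsf m\|x\|_2}$. Here $\psi_0(r)=r^{-a}$ with $a>d+1$, or $\psi_0(r)=e^{-r^\eta}$ with $0<\eta<1$. If $\mathsf m$ is large, then $b\ne0$ in some direction. OZ decay therefore fails at the threshold in that direction.*

An open edge is *pivotal* if removing it disconnects $0$ from $x$. Pivotal edges are ordered and oriented from $0$ to $x$, and we identify an oriented edge with its displacement.

**Theorem 5.** *In the first case of Theorem 2, condition on $0\leftrightarrow x$. The numbers $\tau(e)_+/n$, for $e$ pivotal, listed in decreasing order, converge in finite-dimensional distributions to the Poisson–Dirichlet law $\mathrm{PD}(\alpha,\alpha)$.*

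Two parts of Open Problem 3.7 are not covered. One is power-law $\psi$ in directions where the norm is singular or has degenerate curvature. The other is the exact rate in Theorem 3 when $b\ne0$. The renewal equation below holds in these cases too, but I do not evaluate its asymptotics.

### 1.4 Method

The guiding idea comes from Foss and Puhalskii [10], who build on Korshunov [12]. They study a random walk whose Cramér tilt lies on the boundary of the domain of its Laplace transform. The tilted steps form a heavy-tailed probability law. Local renewal asymptotics of order $n^{\alpha-1}$ then replace the law of large numbers, and their ratios describe the conditioned path.

We show that $\beta_{\rm sat}$ is exactly this borderline case for the cluster joining $0$ to $x$. The limit in Theorem 5 is the law of the ranked jumps of their limit process, the stable subordinator conditioned not to overshoot $1$ (see [14, Ch. 4]).

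The main difficulty is to obtain a renewal equation without a mass gap. We use an expansion in the spirit of the lace expansion [7, 11], with a telescoping of conditional weights similar to [13]. We cut only at pivotal edges longer than $L$. The pieces have tilted weight $e^{o(L)}$, while an interaction across a cut costs $e^{-cL}$. This supplies a small parameter without any high-temperature assumption.

Besides standard monotonicity and the BK inequality [5], the one input on the model is Hutchcroft's theorem [15, Theorem 1.5]. It states that for summable translation-invariant couplings, $q\ge1$ and $\beta<\beta_c$, the number of vertices in the cluster $C_0$ of the origin has an exponential tail.

## 2. Cluster estimates

In Sections 2–4, $\beta\in(0,\beta_c)$ is any value with an admissible $t$. Constants $c,C$ do not depend on $L$ until $L$ is fixed. We write $\|\cdot\|$ for the dual norm.

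Clusters are graphs, ordered by inclusion. A graph $B$ has $\#B$ vertices and edge set $E(B)$. Put
$$\ell(B)=1+\sum_{e\in E(B)}(1+|e|),\qquad p(x)=(e^{\beta J_x}-1)/q,\qquad p(0)=0.$$

### 2.1 Cutting at pivotal edges

For finite $S$, let $I_S$ be the event that every vertex of $S$ is isolated. Let $\mu_{S,a}$ be the law of the cluster of $a$ given $I_S$, with the cluster taken to be empty if $a\in S$. For a finite connected graph $B\ni a$, closing its edges gives
$$\mu_{S,a}(B)=\mathbf 1_{B\cap S=\emptyset}\;q^{1-\#B}\prod_{e\in E(B)}(e^{\beta J_e}-1)\;\Phi(I_B\mid I_S).\tag{2}$$
Such formulas pass from finite to infinite volume. Indeed, each edge is open with probability at most $\beta J_e$ and clusters are finite, so cluster laws converge in total variation.

Conditioning on $I_S$ gives the free measure on the complement of $S$. Hence, for $S\subset S'$,
$$\mu_{S',a}\preceq\mu_{S,a},\qquad \mu_{S',a}(B)\ge\mu_{S,a}(B)\ \text{ if }B\cap S'=\emptyset.\tag{3}$$

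Suppose $B$ consists of disjoint connected graphs $B_j\ni a_j,a_j'$, for $0\le j\le m$, joined by the edges $e_j=(a'_{j-1},a_j)$. Let $a_0=0$, and write $B_{[k,j)}=B_k\cup\dots\cup B_{j-1}$. Then (2) gives
$$\Phi(C_0=B)=\prod_{j=1}^mp(e_j)\prod_{j=0}^m\mu_{B_{[0,j)},a_j}(B_j).\tag{4}$$

Summing over $B_m,\dots,B_0$ in turn and using (3) yields the **cutting bound**. For increasing properties $\mathcal A_j$, the probability that $e_1,\dots,e_m$ are pivotal in this order and that the pieces satisfy $B_j\in\mathcal A_j$ is at most
$$\prod_jp(e_j)\prod_j\Phi(C_{a_j}\in\mathcal A_j).$$

### 2.2 Size and overhang

The *overhang* of a graph $B$ with endpoints $a,a'$ is
$$W=\big(\tau(a)-\min_B\tau\big)+\big(\max_B\tau-\tau(a')\big).$$

**Lemma 6.** *There is $A\ge3$ such that, for $r\ge0$ and $0\le\eta\le1/A$,*
$$\Phi(\ell(C_0)>Ar)\le Ce^{-2r},\tag{5}$$
$$e^{\tau(x)}\mathbb E[e^{\eta\ell(C_0)};0\leftrightarrow x]\le Ce^{A\eta|x|},\tag{6}$$
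$$e^{\tau(x)}\Phi(0\leftrightarrow x,\ W\ge r)\le C(1+|x|+r)^{2d}e^{-r}.\tag{7}$$

*Proof.* Explore $C_0$ one vertex at a time. Given the past, the newly revealed edges are dominated by independent edges with probabilities $1-e^{-\beta J_e}$. So the increment $X$ of $\ell$ at each step satisfies $\mathbb E[e^{X/2}\mid\text{past}]\le C$. Therefore $\Phi(\ell>r,\#C_0\le cr)$ decays exponentially when $c$ is small. With Hutchcroft's theorem, this gives $\mathbb Ee^{2\ell/A}<\infty$ for large $A$, and hence (5).

For (6), split according to whether $\ell\le A|x|$, and use $e^\tau G\le1$.

For (7), by (5) we may assume $\ell\le A(|x|+r)$. The ball of this radius then contains connected points $z,z'$ with $\tau(z'-z)\ge\tau(x)+r$. Sum $G(z'-z)\le e^{-\tau(x)-r}$ over these pairs. ∎

In particular $G$ decays exponentially. Since $e^{\lambda\tau}G\le G^{1-\lambda}$, we have $\hat G(\lambda t)<\infty$ for $0\le\lambda<1$.

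### 2.3 Double connections

**Lemma 7.** $\Phi(0\leftrightarrow x\text{ with no pivotal edge})\le Ce^{-\tau(x)-c|x|}$.

*Proof.* Let $\mathbb P_R$ be Bernoulli percolation on a finite set $R\ni0$, with edge probabilities $1-e^{-\beta J_e}$. We first show that, uniformly in $R$,
$$\mathbb P_R(0\leftrightarrow x,\ \#C_0\le A|x|)\le e^{-c|x|}.\tag{8}$$

Put $r_0=0$ and $S_{-1}=\emptyset$. At step $j$, reveal the edges inside the ball $\{|z|\le r_j\}$. Let $S_j$ be the vertex set of the cluster of $0$ in this ball, and let $N=\#(S_j\setminus S_{j-1})\ge1$. Then reveal the edges from $S_j$ to the outside of the ball. If all are closed, stop. Otherwise let $r_{j+1}$ be the largest norm of an endpoint of an open one.

Among these outgoing edges, those from $S_{j-1}$ are already known to be closed, and the others were unrevealed. Put $B_*=\sum_z\beta J_ze^{|z|/2}$. Conditionally, we stop with probability at least $e^{-B_*N}$. The increment $X=r_{j+1}-r_j$, taken to be $0$ on stopping, satisfies $\mathbb Ee^{X/2}\le1+B_*N$. For small $\theta>0$, Jensen's inequality gives
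$$\mathbb E[e^{\theta X};\text{continue}]\le(1+B_*N)^{2\theta}-e^{-B_*N}\le e^{\theta N/(2A)}.$$
The last inequality holds for all $N\ge N_0$, with $N_0$ independent of $\theta$. It holds for $N<N_0$ once $\theta$ is small.

Thus $\exp(\theta r_j-\theta\#S_{j-1}/(2A))$, set to zero after stopping, is a supermartingale starting at $1$. On the event in (8) it reaches $e^{\theta|x|/2}$. The maximal inequality proves (8).

Now work in finite volume and colour each cluster red with probability $1/q$, as in [6]. Given the red vertex set $R$, the configuration on $R$ has law $\mathbb P_R$, because the colouring cancels the factors $q$. Put $\vartheta_R=\mathbb P_R(0\leftrightarrow x)$, with $\vartheta_R=0$ if $0\notin R$. By Menger's theorem, the BK inequality and (8), the probability in the lemma is at most
$$q\,\mathbb E\vartheta_R^2\le e^{-c|x|}G(x)+\Phi(\#C_0>A|x|).$$
Apply (5) and let the volume grow. ∎

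### 2.4 Connections without long pivotal edges

Call $e$ *long* if $|e|>L$. Write $a\Leftrightarrow a'$ if $a$ and $a'$ are connected with no long pivotal edge. This is an increasing event. Put
$$\pi_0(x)=\Phi(0\Leftrightarrow x),\qquad P(x)=p(x)\mathbf 1_{|x|>L},\qquad T(r)=\sum_{\tau(x)>r}e^{\tau(x)}p(x).$$
A single lattice point within bounded distance of $rs$ shows that $T(r)\ge e^{-o(r)}$.

**Lemma 8.** *We have $\hat p(t)<\infty$. As $L\to\infty$, there is $1\le M\le e^{o(L)}$ such that*
$$\sum_xe^{\tau(x)+|x|/M}\pi_0(x)\le M.$$

*Proof.* **Step 1.** For $r\ge L$, let $\pi_{0,r}(x)=\Phi(0\Leftrightarrow x,W\le r)$. Join pieces of this kind by edges with $\tau(e)>2r$. The pieces are automatically disjoint, and the joining edges are exactly the long pivotal edges of the result. By (3) and (4),
$$G\ge\pi_{0,r}*(p\mathbf 1_{\tau>2r}*\pi_{0,r})^{*m}\quad\text{for every }m.$$
Truncate both factors to finite supports. The right side is then supported on $O(m^d)$ points, and $e^\tau G\le1$. So its tilted mass cannot grow exponentially in $m$. Removing the truncation gives
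$$\hat\pi_{0,r}(t)\,T(2r)\le1.\tag{9}$$
Since $\pi_{0,r}(0)>0$, it follows that $\hat p(t)<\infty$.

**Step 2.** Fix $\lambda\in(0,1)$. Define
$$\langle f\rangle=\sum_xe^{\lambda\tau(x)}\mathbb E[f;0\Leftrightarrow x],\qquad \chi=\langle1\rangle\in[1,\infty).$$
For even $F\ge0$ we have $\hat F(\lambda t)\le\hat F(t)$, so the following constants do not depend on $\lambda$.

Let $N$ be the number of all pivotal edges. Cutting at any $k$ of them gives $\langle\binom Nk\rangle\le\chi(C_1\chi)^k$, with $C_1=1+\hat p(t)$. Hence
$$\big\langle(1+(2C_1\chi)^{-1})^N\big\rangle\le2\chi.$$
Now cut at all of them. Each has length at most $L$, so Lemma 7 gives $\langle e^{|x|/L}\mathbf 1_{N=k}\rangle\le C_2^{k+1}$ for large $L$. Hence
$$\big\langle e^{|x|/L}(2C_2)^{-N}\big\rangle\le2C_2.$$
Apply Hölder's inequality to these two bounds, with weight $c/\chi$ on the second. For small $c$ this gives
$$\big\langle e^{c|x|/(L\chi)}\big\rangle\le C\chi.\tag{10}$$

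**Step 3.** By (10), at least half of $\chi$ comes from $|x|\le R:=CL\chi$. Take $r=L+3d\log R$. By evenness, (7) and (9),
$$\chi/2\le\sum_{|x|\le R}e^{\tau(x)}\pi_0(x)\le1/T(2r)+C.$$
So for every $\theta>0$ we have $\chi\le C_\theta e^{\theta L}(CL\chi)^{3d\theta}$. This forces $\chi\le e^{o(L)}$, uniformly in $\lambda$. Let $\lambda\uparrow1$ in (10). ∎

Set $\varepsilon=1/(24AM)$. We shall need
$$Z:=\sum_xe^{\tau(x)}\mathbb E[e^{W/2+2\varepsilon\ell(C_0)};0\Leftrightarrow x]\le e^{o(L)}.\tag{11}$$
To prove it, apply Hölder's inequality with exponents $3/2,6,6$ to $e^{W/2}$, $e^{2\varepsilon\ell}$ and $\mathbf 1_{0\Leftrightarrow x}$, on the event $0\leftrightarrow x$. By (7), (6) and Lemma 8, the summand is at most $CM(1+|x|)^{2d}e^{-|x|/(12M)}$.

## 3. An exact renewal equation

For $0\le u\le\varepsilon$, put
$$G_m^u(x)=\mathbb E[e^{u\#E(C_0)};\ 0\leftrightarrow x\text{ with exactly }m\text{ long pivotal edges}].$$
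Write $\|F\|_\varepsilon=\sum_xe^{\tau(x)+\varepsilon|x|}|F(x)|$.

**Proposition 9.** *For large $L$ there are real functions $\pi_m^u$, continuous in $u$ for $\|\cdot\|_\varepsilon$, such that $\pi_0^u=G_0^u$ and*
$$G_m^u=\pi_m^u+\sum_{l=0}^{m-1}\pi_l^u*(e^uP)*G^u_{m-1-l},\tag{12}$$
$$\|\pi_0^u\|_\varepsilon\le e^{o(L)},\qquad\|\pi_m^u\|_\varepsilon\le e^{-mL/20}\quad(m\ge1).\tag{13}$$

*Proof.* **Step 1: the expansion.** Let $f_j(B)=e^{u\#E(B)}\mathbf 1\{a_j\Leftrightarrow a_j'\text{ in }B\}$, an increasing function of $B$. By (4),
$$G_m^u(x)=\sum_{a_0=0,a_0',\dots,a_m,a_m'=x}\ \prod_{i=1}^me^uP(e_i)\sum_{B_0,\dots,B_m}\prod_{j=0}^mf_j(B_j)\,\mu_{B_{[0,j)},a_j}(B_j).$$
Substitute $\mu_{B_{[0,j)},a_j}=\sum_{k=0}^j\Delta_{j,k}$, where
$$\Delta_{j,j}=\mu_{\emptyset,a_j},\qquad\Delta_{j,k}=\mu_{B_{[k,j)},a_j}-\mu_{B_{[k+1,j)},a_j}\quad(k<j).$$
This gives a sum over sequences $\mathbf k=(k_0,\dots,k_m)$ with $0\le k_j\le j$. Call $\mathbf k$ *irreducible* if the intervals $(k_j,j]$ cover $\{1,\dots,m\}$. Let $\pi_m^u$ be the sum of the irreducible terms.

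If an index $i$ is uncovered, the factors with $j\ge i$ do not involve $B_0,\dots,B_{i-1}$, so the term factorises at $e_i$. Splitting at the first uncovered index gives (12). The bounds below are on absolute values, so they justify this rearrangement and give continuity in $u$.

**Step 2: domination by independent clusters.** For $S\subset S'$, there is a coupling of $C\sim\mu_{S,a}$ and $C'\sim\mu_{S',a}$ in which $C'\subset C$, with equality whenever $C$ avoids $S'$. To construct it, put the mass $\mu_{S,a}(B)\mathbf 1_{B\cap S'=\emptyset}$ on the diagonal. By (3), the two remainders are nonnegative and stochastically ordered, so Strassen's theorem couples them.

Fix $B_0,\dots,B_{j-1}$. Composing these couplings gives
$$C=C^{(j)}\supset C^{(j-1)}\supset\dots\supset C^{(0)},\qquad C^{(k)}\sim\mu_{B_{[k,j)},a_j}.$$
If $C^{(k)}\ne C^{(k+1)}$, then $C^{(k+1)}$ meets $B_k$, and a vertex is lost. This happens for at most $\#C$ values of $k$.

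Let $k^*$ be the least $k<j$ for which $C$ meets $B_k$, with $k^*=j$ if there is none. For any $F\ge0$ that is increasing in $B$ and decreasing in $k$, we obtain
$$\sum_{k=0}^j\sum_B|\Delta_{j,k}(B)|F(B,k)\le\mathbb E[(1+2\#C)F(C,k^*)].$$
The law of $C$ does not depend on the earlier pieces, and $k^*$ decreases when they grow. So we may apply this bound successively for $j=m,\dots,0$. The result is
$$\sum_{\mathbf k\text{ irred.}}\ \sum_{B_0,\dots,B_m}\prod_jf_j(B_j)|\Delta_{j,k_j}(B_j)|\le\mathbb E\Big[\mathbf 1_{\mathbf k^*\text{ irred.}}\prod_j3\,\#C_j\,f_j(C_j)\Big].\tag{14}$$
Here the $C_j\sim\mu_{\emptyset,a_j}$ are independent, and $k_j^*$ is the least $k\le j$ with $C_k\cap C_j\ne\emptyset$.

**Step 3: the cost of intersections.** Let $W_j$ be the overhang of $C_j$, and let $\sigma(e)=|e|-\tau(e)\ge0$. Suppose that $C_k$ meets $C_j$, with $k<j$. Then $\tau(a_j)-\tau(a_k')\le W_k+W_j$. Also $\tau(a_l')-\tau(a_l)\ge-W_l$ for every $l$. Therefore
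$$\sum_{k<i\le j}|e_i|\le\sum_{k<i\le j}\sigma(e_i)+\sum_{l=k}^jW_l.$$

If $\mathbf k^*$ is irreducible, sum this inequality over a minimal subcover by the intervals $(k_j^*,j]$. Each $i$ is counted at most twice, and each $l$ at most four times. Thus $\sum_i|e_i|\le2\sum_i\sigma(e_i)+4\sum_lW_l$. The indicator in (14) may therefore be replaced by
$$\prod_ie^{\sigma(e_i)/4-|e_i|/8}\prod_le^{W_l/2}.$$

The sum over endpoints now factorises. We have $\#C\le\varepsilon^{-1}e^{\varepsilon\ell(C)}$, and $\#E(C)+|a'-a|\le\ell(C)$ when $a,a'\in C$. Hence
$$\|\pi_m^u\|_\varepsilon\le(3Z/\varepsilon)^{m+1}Y^m,$$
where, since $\varepsilon\le1/72$,
$$Y=\sum_{|e|>L}p(e)e^{\tau(e)+\varepsilon(1+|e|)+\sigma(e)/4-|e|/8}\le C\sum_{|e|>L}\psi(e)e^{-|e|/9}\le e^{-L/10}.$$
By (11), $3Z/\varepsilon\le e^{o(L)}$. This proves (13). ∎

## 4. The threshold is the borderline Cramér case

Put
$$\Pi=\sum_m\pi_m^0,\qquad K=\Pi*P,\qquad U=\mathbf 1_{\{0\}}+P*G.$$
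The function $\hat\Pi$ is analytic near $t+i\mathbb R^d$.

**Lemma 10.** *Let $h$ be real, with $\|h-t\|\le\varepsilon$ and $\hat P(h)<\infty$. Put*
$$\mathcal K(u,v,h)=ve^u\hat P(h)\sum_mv^m\hat\pi_m^u(h).$$
*For $0\le v\le1$ we have $\partial_v\mathcal K\ge\hat P(h)/2$, and*
$$\sum_mv^m\hat G_m^u(h)<\infty\iff\mathcal K(u,v,h)<1.$$

*Proof.* By (13), $S(v)=\sum_mv^m\hat\pi_m^u(h)$ is analytic for $|v|<2$. Since $\hat\pi_0^u(h)\ge1$, both $S$ and $(vS)'$ are at least $1/2$ on $[0,1]$ for large $L$.

By (12), $\sum_mv^m\hat G^u_m(h)=S/(1-\mathcal K)$ as power series. Convergence at $v$ forces $1-\mathcal K>0$. Conversely, if $\mathcal K<1$ at $v$, the right side has no singularity in $[0,v]$. The coefficients on the left are nonnegative, so Pringsheim's theorem gives convergence. ∎

Thus $\hat G(h)<\infty$ if and only if $\hat K(h)<1$. In that case, on $h+i\mathbb R^d$,
$$\hat G=\frac{\hat\Pi}{1-\hat K},\qquad\hat U=\frac1{1-\hat K}.\tag{15}$$
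Taking $h=\lambda t$ and letting $\lambda\uparrow1$ shows that $\hat K(t)\le1$.

**Proof of Theorem 1.** We first claim that, for $\beta'<\beta$,
$$G_{\beta'}\le\sum_mv^mG^0_m,\qquad v=\sup_e\frac{1-e^{-\beta'J_e}}{1-e^{-\beta J_e}}\le1-c(\beta-\beta').\tag{16}$$
In finite volume, replace each edge by two parallel edges, with couplings $\beta'J_e$ and $(\beta-\beta')J_e$. Their union has law $\Phi_\beta$. The first copies dominate $\Phi_{\beta'}$, which is their law when all second copies are conditioned to be closed. Given the union, the first copies of its edges are open independently, each with probability at most $v$. A connection through first copies must use every pivotal edge of the union. This proves (16).

Now let $\beta'<\beta_{\rm sat}(s)$. Choose $\beta\in(\beta',\beta_{\rm sat}(s))$ and an admissible $t$. Then $\mathcal K(0,v,t)<\hat K(t)\le1$. Lemma 10 and (16) give $\hat G_{\beta'}(t)<\infty$. Together with (1), this proves the theorem. ∎

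**Lemma 11.** *Let $\beta=\beta_{\rm sat}(s)\in(0,\beta_c)$, and fix a sufficiently large $L$. Then*
$$\hat K(t)=1,\qquad\operatorname{Re}\big(1-\hat K(t+ik)\big)\ge c\|k\|^2\quad(k\in[-\pi,\pi]^d).\tag{17}$$
*If $\sum|\tau|e^\tau P<\infty$, then also $\sum\tau e^\tau K>0$.*

*Proof.* Suppose $\hat K(t)<1$. By continuity and Lemma 10, $\sum_m\hat G_m^u(t)<\infty$ for some $u>0$. Choose $\beta'\in(\beta,\beta_c)$ with $e^{\beta'J_e}-1\le e^u(e^{\beta J_e}-1)$ for all $e$. Since $\Phi_{\beta'}(I_B)\le\Phi_\beta(I_B)$, formula (2) gives $G_{\beta'}\le\sum_mG_m^u$. So $\hat G_{\beta'}(t)<\infty$, which contradicts (1).

Next, let $\mathcal E(F)=\sum e^\tau F(x)(1-\cos k\cdot x)$ and $\Pi'=\Pi-\pi_0$. We use
$$1-\cos(a+a')\le2(1-\cos a)+2(1-\cos a').$$
Together with $\pi_0\ge\mathbf 1_{\{0\}}$, this gives
$$\mathcal E(K)\ge(1-2\|\Pi'\|_\varepsilon)\mathcal E(P)-C\varepsilon^{-2}\|\Pi'\|_\varepsilon\|k\|^2.$$
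Applied to a lattice point near $(L+C)s$ and its neighbours, the same inequality gives $\mathcal E(P)\ge e^{-o(L)}\|k\|^2$. Since $\|\Pi'\|_\varepsilon\le2e^{-L/20}$, (17) follows.

Finally, evenness gives $\sum\tau e^\tau\pi_0\ge0$ and $\sum\tau e^\tau P\ge cT(L)$. Hence $\sum\tau e^\tau K\ge cT(L)-C\varepsilon^{-1}e^{-L/20}>0$. ∎

From now on $\beta=\beta_{\rm sat}(s)$ and $L$ is fixed. The tilted kernel $e^\tau K$ has total mass one, as in [10]. It may be signed, so we prove the local renewal asymptotics by Fourier analysis.

## 5. Proofs of Theorems 2 and 3

### 5.1 Fourier inversion

Let $D=(d+1)/2$ and $\partial=t\cdot\nabla_h$. Thus $\partial\hat F$ is the transform of $\tau F$. For $z\in\mathbb C$ and $\zeta$ in the complexification of $s^\perp$, put
$$h_n(z,\zeta)=t-zt/n+\zeta/\sqrt n.$$
For $k=\theta t+\xi\in[-\pi,\pi]^d$ with $\xi\in s^\perp$, put $\delta=1/n+|\theta|+\|\xi\|^2$.

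Fix a real $\eta\in s^\perp$, and let $\hat F$ converge absolutely and be smooth on $h_n(1,\eta)+i\mathbb R^d$. Integration by parts gives
$$n^Ne^{h_n(1,\eta)\cdot x}F(x)=(2\pi)^{-d}\int_{[-\pi,\pi]^d}\partial^N\hat F(h_n(1,\eta)+ik)\,e^{-ik\cdot x}dk.\tag{18}$$
We rescale $(\theta,\xi)$ to $(\theta/n,\xi/\sqrt n)$. The Jacobian is $n^{-D}$, and $n\delta$ becomes $\Delta=1+|\theta|+\|\xi\|^2$.

Suppose that, for $z=1-i\theta$ and $\zeta=\eta+i\xi$,
$$r_n^{-1}n^{-N}\partial^N\hat F(h_n(z,\zeta))\longrightarrow\int_{\tau>0}\tau^N\varphi(\tau,y)e^{-z\tau+\zeta\cdot y}dx\quad\text{in }L^1(d\theta\,d\xi),\tag{19}$$
where the left side is extended by zero outside the rescaled cube. Suppose also that the integral converges absolutely and $\varphi$ is continuous. Then (18) and Fourier inversion give
$$e^nF(x)=r_nn^{-D}\big(\varphi(1,0)+o(1)\big).\tag{20}$$

Under (R), let $Q^*$ be the quadratic form on $s^\perp$ dual to $Q$. Put
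$$w=z-\tfrac12Q^*(\zeta),\qquad g_\tau(y)=\mathcal N^{-1}\tau^{-(d-1)/2}e^{-Q(y)/(2\tau)},\qquad c_0=\kappa\mathcal N.$$
For $\gamma>0$ and $\operatorname{Re}z>\frac12Q^*(\operatorname{Re}\zeta)$, Gaussian integration gives
$$\int_{\tau>0}\tau^{\gamma-1}g_\tau(y)e^{-z\tau+\zeta\cdot y}dx=\Gamma(\gamma)w^{-\gamma}.\tag{21}$$

### 5.2 The transform of the long edges

**Lemma 12.** *Assume (R). Let $\eta$ be small and $n$ large.*

*(a) For $j\ge0$,*
$$|\partial^j\hat P(h_n(1,\eta)+ik)|\le C_j\begin{cases}1&j<\alpha,\\\log(2+1/\delta)&j=\alpha,\\\delta^{\alpha-j}&j>\alpha.\end{cases}$$

*(b) For $j>\alpha$, $\operatorname{Re}z=1$ and $\operatorname{Re}\zeta=\eta$,*
$$n^{\alpha-j}\partial^j\hat P(h_n(z,\zeta))\to c_0\Gamma(j-\alpha)w^{\alpha-j}.$$

*(c) Let $\alpha\le1$. Then $b_P=\lim_{\lambda\uparrow1}\sum ye^{\lambda\tau}P$ exists. For $\operatorname{Re}z>0$, $\zeta$ imaginary and $\delta_*=|z|+\|\zeta\|^2\to0$,*
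$$\hat P(t)-\hat P(t-zt+\zeta)+b_P\cdot\zeta=\begin{cases}c_1w^\alpha+o(\delta_*^\alpha)&\alpha<1,\\c_0w\log(1/\delta_*)+O(\delta_*)&\alpha=1,\end{cases}$$
*where $c_1=c_0\Gamma(1-\alpha)/\alpha$.*

*Proof.* Outside a small cone around $s$, convexity gives $|x|-\tau\ge c|x|$. Inside it,
$$|x|-\tau=Q(y)/(2\tau)+O(|y|^3/\tau^2),\qquad |x|-\tau\ge c|y|^2/\tau.$$
Let $f$ be $\kappa|x|^{-\alpha-D}e^{\tau-|x|}$, cut off smoothly in $y/\tau$ to the cone and in $\tau$ to $\{\tau\ge1\}$. Then $e^\tau P-f$ decays exponentially and has an analytic transform. So it suffices to treat $f$.

Use a smooth dyadic partition to write $f=\sum_{R=1,2,4,\dots}f_R$, with $f_R$ supported on $R/2\le\tau\le2R$. In the variables $(\tau/R,y/\sqrt R)$, the derivatives of $|x|-\tau$ are polynomially bounded, uniformly in $R$. This is because $|s+y|-1$ vanishes to second order at $y=0$. For small $\eta$, it follows that
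$$R^{\alpha+D-j}\,\tau^jf_R\,e^{-\tau/n+\eta\cdot y/\sqrt n}$$
has every Schwartz seminorm $O(e^{-cR/n})$ in these variables. By Poisson summation, block $R$ contributes at most $C_jR^{j-\alpha}(1+R\delta)^{-j-1}$ to the derivative in (a). Summing over $R$ proves (a).

For (b), the same bounds show that the regions where $\tau/n$ is very small or very large are negligible. The rest is a Riemann sum for $c_0$ times (21), with $\gamma=j-\alpha$.

For (c), write $f=f_0+f_1$, where $f_0=c_0\chi(\tau)\tau^{-1-\alpha}g_\tau(y)$ and $\chi$ is the cutoff in $\tau$. Then
$$|f_1|\le C\tau^{-\alpha-D-1/2}e^{-c|y|^2/\tau}.$$
So $\sum|y||f_1|<\infty$, and
$$\sum_x|f_1|\,|e^{-z\tau+\zeta\cdot y}-1-\zeta\cdot y|\le C\sum_RR^{-\alpha-1/2}\min\big(R\delta_*,\sqrt{R\delta_*}\big).$$
This is $o(\delta_*^\alpha)$ if $\alpha<1$, and $O(\delta_*)$ if $\alpha=1$.

By Poisson summation, the transform of $f_0$ is
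$$c_0\sum_{\theta t+\xi\in2\pi\mathbb Z^d}H\big(w(z-i\theta,\zeta+i\xi)\big),\qquad H(w)=\int\chi(\tau)\tau^{-1-\alpha}e^{-\tau w}d\tau.$$
Integration by parts shows that, on $\operatorname{Re}w>0$, every derivative of $H$ is bounded away from $w=0$ and decays rapidly at infinity. So the sum of the terms with $\theta t+\xi\neq0$ has bounded second derivatives near $(z,\zeta)=0$.

The remaining term $c_0H(w)$ is even in $\zeta$, so it contributes nothing to $b_P$. Up to $O(|w|)$, the difference $H(0)-H(w)$ equals $\Gamma(1-\alpha)w^\alpha/\alpha$ if $\alpha<1$, and $w\log(1/|w|)$ if $\alpha=1$. Since $|w|\asymp\delta_*$, this proves (c). ∎

Near $t$, put
$$V=1/\hat\Pi-\hat P=(1-\hat K)/\hat\Pi.$$
Then $V(t)=0$, and $V=1/\hat G$ where $\hat G$ converges. The vector $b$ is the limit of $-\nabla_\zeta V(\lambda t+\zeta)$ at $\zeta=0$. It exists by Lemma 12(c) if $\alpha\le1$, and by absolute convergence otherwise.

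From here on, (F) is included in the case $\alpha>1$ unless stated otherwise. With $z,\zeta$ as in Lemma 12(c),
$$V(t-zt+\zeta)=-b\cdot\zeta+\begin{cases}c_1w^\alpha+o(\delta_*^\alpha)&\alpha<1,\\c_0w\log(1/\delta_*)+O(\delta_*)&\alpha=1,\\m_0z-\frac12\Sigma(\zeta)+o(\delta_*)&\alpha>1.\end{cases}\tag{22}$$
The last line is Taylor's formula, using $\sum(|\tau|+|y|^2)e^\tau P<\infty$. By Lemma 11, $m_0>0$, and the quadratic form $\Sigma$ is positive definite when $b=0$.

### 5.3 The case $\alpha\le1/2$ or $b=0$

Take $\eta=0$. Let $\omega(\delta)$ be $\delta^\alpha$, $\delta\log(2+1/\delta)$ or $\delta$, in the three cases of (22). For large $n$, at the point $h_n(1,0)+ik$,
$$|1-\hat K|\ge c\,\omega(\delta),\qquad|\partial^j\hat K|\le C_j\,\omega(\delta)\delta^{-j}\quad(j\ge1).$$

For small $\delta$, the first bound follows from (22). When $\alpha\le1/2$, use that $b\cdot\zeta$ is imaginary and $\operatorname{Re}w^\alpha\ge c|w|^\alpha$. For $\delta$ bounded below, it follows from (17) and continuity. The second bound follows from Lemma 12(a). Under (F), all derivatives of $\hat K$ are bounded.

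Differentiating (15) now gives
$$|\partial^j\hat G|+|\partial^j\hat U|\le C_j\,\delta^{-j}/\omega(\delta).\tag{23}$$

Take $r_n=1/\omega(1/n)$ and $N>D$. By (23), the left side of (19) is at most $C\Delta^{-N}$, which is integrable. By (22), $r_n^{-1}\hat G(h_n(z,\zeta))$ converges locally uniformly in $\operatorname{Re}z>0$. Its $z$-derivatives therefore converge too. So (19) holds, and it remains to identify $\varphi$.

* If $\alpha<1/2$, or $\alpha<1$ and $b=0$, the limit is $1/(c_1w^\alpha)$. By (21), $\varphi=\tau^{\alpha-1}g_\tau/(c_1\Gamma(\alpha))$. Hence $\varphi(1,0)=\alpha\sin(\pi\alpha)/(\pi\kappa\mathcal N^2)$.
* If $\alpha=1$, the limit is $1/(c_0w)$. Hence $\varphi(1,0)=1/(\kappa\mathcal N^2)$.
* If $\alpha>1$, the limit is $1/(m_0z-\frac12\Sigma(\zeta))$. Then $m_0\varphi$ is a nondegenerate heat kernel, so $\varphi(1,0)>0$.
* If $\alpha=1/2$, the limit is $(c_1\sqrt w-b\cdot\zeta)^{-1}=\int_0^\infty e^{-rc_1\sqrt w+rb\cdot\zeta}dr$. The formula for the $\frac12$-stable density gives
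$$\varphi(\tau,y)=\int_0^\infty\frac{c_1r}{2\sqrt\pi\,\tau^{3/2}}e^{-c_1^2r^2/(4\tau)}g_\tau(y-rb)\,dr.$$
Since $c_1=2\sqrt\pi c_0$, we get $\varphi(1,0)=\kappa/(2\pi c_0^2+Q(b))$.

Formula (20) gives the stated asymptotics in these cases.

### 5.4 The case (R), $\alpha>1/2$, $b\ne0$

Choose a small $\eta$ with $b\cdot\eta<0$. For $\operatorname{Re}z=1$ and $\operatorname{Re}\zeta=\eta$,
$$\sqrt n\,V(h_n(z,\zeta))\to-b\cdot\zeta.\tag{24}$$
This follows by dominated convergence. Indeed, for $\tau\ge1$,
$$\sqrt n\,|1-e^{-z\tau/n+\zeta\cdot y/\sqrt n}|\le C_{z,\zeta}(\sqrt\tau+|y|)e^{(\eta\cdot y)^2/(4\tau)},$$
and the right side is summable against $f$ because $\alpha>1/2$.

By (24), $\hat K(h_n(1,\eta))\le1-c/\sqrt n$, so (15) applies. Since $U\ge0$, on the whole torus we have
$$|1-\hat K(h_n(1,\eta)+ik)|^{-1}\le\hat U(h_n(1,\eta))\le C\sqrt n.\tag{25}$$

Take $r_n=n^{1-\alpha}$ and $N$ large. Apply the chain rule to $\hat G=\hat\Pi/(1-\hat P\hat\Pi)$. One term of $\partial^N\hat G$ is $\hat G^2\partial^N\hat P$. After division by $r_nn^N$, it is at most $C\Delta^{\alpha-N}$. By Lemma 12(b) and (24), it converges to
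$$(b\cdot\zeta)^{-2}c_0\Gamma(N-\alpha)w^{\alpha-N}.$$
This is the right side of (19) for
$$\varphi(\tau,y)=c_0\tau^{-1-\alpha}\int_0^\infty r\,g_\tau(y-rb)\,dr,\qquad\varphi(1,0)=\kappa/Q(b).$$

It remains to discard the other terms. By (25), after the same normalisation each is at most
$$Cn^{\alpha-1/2}\prod_{i=1}^r\big(n^{1/2-j_i}|\partial^{j_i}X_i|\big),\qquad X_i\in\{\hat P,\hat\Pi\},\quad j_i\ge1,\quad\sum_ij_i=N.$$
Call a factor *singular* if $X_i=\hat P$ and $j_i>\alpha$. By Lemma 12(a), a singular factor is at most $Cn^{1/2-\alpha}\Delta^{\alpha-j_i}$. Any other factor is at most $Cn^{-j_i/3}$. Since $\Delta\le Cn$, both kinds are at most $Cn^{-\sigma}\Delta^{-\sigma j_i}$, for some $\sigma>0$ depending only on $\alpha$.

If there is a singular factor and $r\ge2$, that factor cancels $n^{\alpha-1/2}$, and the term is at most $Cn^{-\sigma}\Delta^{-\sigma N}$. If there is no singular factor, the term is at most $Cn^{\alpha-N/6}\Delta^{-N/6}$. For large $N$, both bounds tend to zero in $L^1$. Now (20) completes the proof of Theorem 2. ∎

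### 5.5 The case (F), $b\ne0$

We have
$$\nabla\hat K(t)=\hat\Pi(t)(m_0s+b).\tag{26}$$
This vector is not parallel to $s$. Choose $\xi_0$ orthogonal to it with $\xi_0\cdot s=1$, and put $\delta'=1/n+\|k\|^2$.

At $h_n(1,0)+ik$, Lemma 11 and Taylor's formula give, for large $n$,
$$|1-\hat K|\ge c\delta',\qquad|\xi_0\cdot\nabla\hat K|\le C\sqrt{\delta'}.$$
All higher derivatives of $\hat K$ are bounded. Hence
$$|(\xi_0\cdot\nabla)^N\hat G|\le C_N(\delta')^{-1-N/2}\le C_Nn^{1+N/2}.$$
Integrating by parts $N$ times in the direction $\xi_0$ gives $e^nG(x)\le C_Nn^{1-N/2}$. This completes the proof of Theorem 3. ∎

## 6. Proof of Theorem 4

(a) The admissible vectors form a convex set. So we may choose $t$ invariant under the lattice symmetries fixing $s$. Then $b$ is invariant too, and hence lies in $\mathbb Rs\cap t^\perp=\{0\}$.

(b) We first show that $\beta_{\rm sat}$ is not constant when $\mathsf m$ is large. If the ray through $s$ contains no nonzero lattice point, dominated convergence gives $\hat J(t)\to0$ as $\mathsf m\to\infty$. By (1), the threshold in this direction tends to infinity.

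In the direction of the first coordinate vector $\mathbf e$, saturation implies
$$\frac{p(\mathbf e)}{1+p(\mathbf e)}\le G(\mathbf e)\le e^{-\mathsf m}.$$
So the threshold there is at most $2q/\psi_0(1)$ for large $\mathsf m$.

Now suppose that $b=0$ in every direction. Fix $s$, and let $t'$ be dual to a nearby unit vector $s'$. Since $\sum|x|\psi(x)<\infty$, $\hat P$ is $C^1$ on the closed dual ball. By (26) and $s\cdot(t'-t)\le0$,
$$\hat K(t')\le1+o(|s'-s|).$$
By Lemma 10, $\mathcal K(0,v,t')<1$ for some $v=1-o(|s'-s|)$. Then (16) and (1) give
$$\beta_{\rm sat}(s')\ge\beta_{\rm sat}(s)-o(|s'-s|).\tag{27}$$

The function $\beta_{\rm sat}$ is upper semicontinuous, because each $\nu_\beta$ is continuous. By (27) it is therefore continuous. Its lower Dini derivatives along any great circle are nonnegative in both directions, so it is constant. This is a contradiction. ∎

## 7. Proof of Theorem 5

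Edges of length at most $L$ do not affect the ranked limit. For long pivotal edges put $Y_e=\tau(e)_+/n$. For positive integers $r_1,\dots,r_k$ with sum $r$, put
$$\mathsf p_n(r_1,\dots,r_k)=\mathbb E\Big[\sum_{e_1,\dots,e_k\text{ distinct}}\prod_iY_{e_i}^{r_i}\ \Big|\ 0\leftrightarrow x\Big].$$
For $\mathrm{PD}(\alpha,\alpha)$, the corresponding quantity is [14, Ch. 3]
$$\mathsf p(r_1,\dots,r_k)=\frac{k!\,\Gamma(\alpha)}{\Gamma(r+\alpha)}\prod_{i=1}^k\frac{\alpha\,\Gamma(r_i-\alpha)}{\Gamma(1-\alpha)}.$$

The cutting bound gives
$$\mathsf p_n\le\frac{k!\,F(x)}{n^rG(x)},\qquad F=G^{*(k+1)}*(\tau_+^{r_1}P)*\dots*(\tau_+^{r_k}P).$$
Lemma 12 applies to $\tau_+^{r_i}P$, since $e^\tau P$ decays exponentially on $\{\tau<0\}$. By that lemma, Section 5.3 and Leibniz's rule, $F$ satisfies (19) with $r_n=n^{r+\alpha}$ and
$$\varphi=\frac{\prod_ic_0\Gamma(r_i-\alpha)}{c_1^{k+1}\Gamma(r+\alpha)}\,\tau^{r+\alpha-1}g_\tau.$$
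Dividing (20) for $F$ by (20) for $G$ gives $\limsup\mathsf p_n\le\mathsf p$.

Next, $1-\sum_eY_e\le n^{-1}\sum_j|\tau(a_j'-a_j)|$, where the last sum runs over the pieces between long pivotal edges. By the cutting bound, (23) and (18), the conditional mean of the right side is at most
$$\frac{(U*(|\tau|\pi_0)*U)(x)}{nG(x)}=O(n^{\alpha-1}).$$
Hence $\liminf\mathbb E[(\sum_eY_e)^r\mid0\leftrightarrow x]\ge1$.

This moment is the sum of $\mathsf p_n$ over the set partitions of $\{1,\dots,r\}$. The same sum of $\mathsf p$ equals $1$. So every $\mathsf p_n$ converges to $\mathsf p$.

All joint moments of the power sums $\sum_eY_e^r$ therefore converge to those under $\mathrm{PD}(\alpha,\alpha)$. The limiting power sums are bounded, so the convergence holds jointly in law. Decreasing nonnegative sequences with sum at most $2$ form a compact set, on which the power sums with $r\ge2$ are continuous and determine the sequence. The theorem follows. ∎
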